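\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\cut}{cut}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Sharp thresholds for the number of layers\\ in the sparse random Sperner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each subset of $[n]$ independently with probability $p$. Balogh and Krueger conjectured that if $pn\to\infty$, then with high probability every largest antichain among the sets kept lies in three consecutive layers of the Boolean lattice. We prove this conjecture and find the sharp threshold, which is $c_1/n$ with $c_1=6.87\ldots$. More generally, for every fixed $r$ we determine the constant $c_r$ such that, at $p=c_r/n^r$, the number of consecutive layers needed to contain a largest antichain drops from $r+3$ to at most $r+2$. The constants come from the Karp--Sipser equations. The main step is a symmetry-breaking argument that turns information about a local weak limit into estimates valid around every set.
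\end{abstract}

\section{Introduction}

The \emph{Boolean lattice} $\P(n)$ is the family of subsets of $[n]=\{1,\dots,n\}$ ordered by inclusion, and its $j$th \emph{layer} $L_j$ is the family of $j$-element sets. An \emph{antichain} is a family with no two comparable members, and the \emph{width} $w(X)$ of a family $X$ is the largest size of an antichain inside it. Sperner's theorem~\cite{Sp} says that $w(\P(n))$ equals $N=\binom{n}{\lfloor n/2\rfloor}$.

Let $X=\P(n)_p$ contain each set independently with probability $p$. An event holds \emph{with high probability (w.h.p.)} if its probability tends to $1$ as $n\to\infty$. The study of $X$ goes back to R\'enyi~\cite{Re}. Its width was estimated by Kohayakawa and Kreuter~\cite{KK}, Osthus~\cite{Os}, Balogh, Mycroft and Treglown~\cite{BMT}, and Collares Neto and Morris~\cite{CNM}. In particular, $w(X)=(r+o(1))pN$ w.h.p.\ when $n^{-r}\ll p\ll n^{-r+1}$. Such estimates cannot detect a few stray members of a maximum antichain, and results on the exact structure have needed $p$ to be constant. Hamm and Kahn~\cite{HK} showed that a middle layer of $X$ is a maximum antichain when $p$ is close to $1$. Balogh and Krueger~\cite{BK} found the threshold $3/4$ for this, and confined the maximum antichains to three layers for $p>1/2$. Yang~\cite{Ya} recently did the same for every constant $p$. These proofs rest on Sapozhenko's container method.

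Balogh and Krueger conjectured that three consecutive layers suffice whenever $pn\to\infty$. We prove this, and we locate the threshold. The \emph{span} of a family is the least number of consecutive layers containing it. For $r\ge1$ let $\beta_r\in(0,1)$ solve $\beta e^{-\beta}=4^{-r-1}\log 4^{r+1}$, and put
\[ \lambda_r=4^{r+1}\beta_r,\qquad c_r=2^r\,r!\,\lambda_r. \]
Thus $c_1=6.87\ldots$, $c_2=35.67\ldots$ and $c_3=272.1\ldots$.

\begin{theorem}\label{thm:three}
If $\liminf pn>c_1$, then w.h.p.\ every maximum antichain of $\P(n)_p$ lies in three consecutive layers. If $p=c/n$ with $0<c<c_1$, then w.h.p.\ none does.
\end{theorem}

The obstruction noted in~\cite{BK} is a set two layers above the middle that contains no member of $X$ from the two layers below it. At $p=c/n$ the expected number of these is $2^ne^{-cn/8+o(n)}$, so they disappear at $c=8\log2=5.54\ldots$. However, a set can also enter the antichain if each of its subsets in the middle layer can be traded for another set. Let $y$ be the proportion of the middle layer of $X$ that cannot be traded. The expected count becomes $2^ne^{-ycn/8+o(n)}$, and $c_1$ is the solution of $yc=8\log 2$.

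The same transition recurs at every polynomial scale. Theorem~\ref{thm:three} follows from the case $r=1$ of our main result.

\begin{theorem}\label{thm:main}
Fix $r\ge1$.
\begin{itemize}
\item[(a)] If $\liminf pn^r>c_r$, then w.h.p.\ every maximum antichain of $\P(n)_p$ has span at most $r+2$.
\item[(b)] If $p=c/n^r$ with $0<c<c_r$, then w.h.p.\ every maximum antichain of $\P(n)_p$ has span exactly $r+3$.
\end{itemize}
\end{theorem}

We do not treat the critical case $c=c_r$. We also do not determine which layers are used, beyond showing that they are within $O(\sqrt n)$ of the middle.

Theorem~\ref{thm:main} follows from a statement about the down-sets that antichains generate. Write $X_j=X\cap L_j$, $m=pN$, $d_h=\binom{\lfloor n/2\rfloor}{h}$ and $K_h=pd_h$. We work under the following assumption, with $r\geq0$ fixed:
\begin{equation}\label{eq:regime}
K_{r+1}\to\infty,\quad\text{and either } r\ge1 \text{ and } K_r\to\lambda<\infty,\ \text{ or } r=0 \text{ and } \lambda:=0.
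\end{equation}
Call $j$ \emph{central} if $|j-n/2|\le3\sqrt n$. A set is \emph{isolated from above} (\emph{from below}) if $X$ contains no proper superset (proper subset) of it exactly $r$ layers away. For $r=0$ every set is isolated.

A \emph{state} is a pair $(D,S)$ of down-sets of $\P(n)$ such that $S\subseteq D$ and $D\setminus S$ is an antichain. Equivalently, $S\subseteq D$ and $S$ contains all proper subsets of members of $D$. Its \emph{value} is $H(D,S)=|X\cap D|-|X\cap S|$, and its \emph{loss} is $w(X)-H(D,S)\ge0$. It is \emph{optimal} if its loss is $0$. Every maximum antichain is $D\setminus S$ for some optimal state.

\begin{theorem}\label{thm:tech}
Assume~\eqref{eq:regime} and fix $\eta>0$. W.h.p.\ every optimal state $(D,S)$ satisfies the following.
\begin{itemize}
\item[(a)] There is a central $a$ with $L_{a-2}\subseteq S$ and $D\cap L_{a+r+2}=\emptyset$. Moreover, if $r\ge1$, each member of $D\cap L_{a+r+1}$ has at most $\eta n$ subsets in $X_a$ isolated from above, and each member of $L_{a-1}\setminus S$ has at most $\eta n$ supersets in $X_{a+r}$ isolated from below.
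\item[(b)] If $r\geq1$ and $\lambda>\lambda_r$, there is a central $a$ with $L_{a-2}\subseteq S$ and $D\cap L_{a+r+1}=\emptyset$.
\end{itemize}
\end{theorem}

\subsection{Proof idea}

Let $G_j$ be the bipartite graph of proper containments between $X_j$ and $X_{j+r}$ (it has no edges if $r=0$). Locally it looks like the Galton--Watson tree $\T$ with Poisson$(\lambda)$ offspring. Let $x$ be the least solution of $x=\exp(-\lambda e^{-\lambda x})$, and put
\[ y=e^{-\lambda x},\qquad \alpha=\lambda y,\qquad\beta=\lambda x,\qquad \delta=x+y+\lambda xy-1>0. \]

\begin{theorem}[Karp and Sipser~\cite{KS}; Bordenave, Lelarge and Salez~\cite{BLS}]\label{thm:KS}
If a sequence of finite graphs converges locally to $\T$, then the proportion of vertices missed by a maximum matching tends to $\delta$.
\end{theorem}

We encode Karp and Sipser's leaf removal by labels on directed edges. No edge is $0$-free or $0$-blocked. The edge from $u$ to $v$ is \emph{$(t+1)$-free} if every edge into $u$, other than the one from $v$, is $t$-blocked. It is \emph{$(t+1)$-blocked} if one of those edges is $t$-free. In $\T$, \emph{free} and \emph{blocked} mean that this holds for some $t$; the probabilities are $x$ and $1-y$. In $G_j$ they mean $R$-free and $R$-blocked, where $R\le\log n$ tends to infinity as slowly as we need. All other directed edges are \emph{open}.

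We study two kinds of bipartite graphs between $L_j$ and a higher layer $L_{j+h}$, and call both \emph{gates at $j$}. Each comes with a family $T\subseteq X_j$.
\begin{itemize}
\item The \emph{link} has $h=r+1$. It is the containment graph between the members of $X_j$ isolated from above and the members of $X_{j+h}$ isolated from below. Here $T$ is its lower side.
\item The \emph{core}, used only if $\lambda>e$, has $h=r$. It is formed by the edges of $G_j$ that are open in both directions. Here $T$ consists of the members of $X_j$ that receive no free edge.
\end{itemize}
A state \emph{colours} the lower vertices of a gate by membership in $S$ and the upper ones by membership in $D$. An edge is \emph{split} if its ends have different colours.

The two constant colourings of a gate have the same value to leading order. A mixture of them need not cost much more, because $\{u\in L_j:1\in u\}$ is separated from its complement by only an $O(1/n)$ proportion of nearby pairs. The local limit cannot see such a cost. Our first main lemma nevertheless shows that one colour wins.

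\begin{lemma}[Global order]\label{lem:global}
There is an absolute constant $C_0$ such that w.h.p.\ every state of loss at most $n^{-C_0}m$ is, at every central gate, either \emph{low}, meaning $|S\cap T|=o(m)$, or \emph{high}, meaning that all but $o(m)$ lower vertices are in $S$ and all but $o(m)$ upper vertices are in $D$.
\end{lemma}

The states form a lattice under union and intersection, and $H$ is modular. So if a mixture were cheap, a majority vote among permuted copies of it would also be cheap, and it would be rougher. After $O(\log n)$ votes it is rough enough for the local limit to exclude it.

The second main lemma shows that the winner wins everywhere. Fix $\ep_0>0$ such that w.h.p.\ every central gate has at least $3\ep_0m$ lower vertices in $T$.

\begin{lemma}[Order everywhere]\label{lem:every}
There is $C=C(r)$ such that the following holds for every $\ep>0$ and large $n$. Fix a gate at a central $j$ and a probability measure $\nu$ on $L_j$ with all weights at most $n^{-C}$. With probability at least $1-e^{-n^2}$, every optimal state with $|S\cap T|\le\ep_0m$ has $\nu(S\cap T)\le\ep p$.
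\end{lemma}

Here we show that a local failure of probability $e^{-n^2}$ could be planted all over the layer by changing few sets. This is in the spirit of the chessboard estimate~\cite{FILS}, with reverse hypercontractivity in place of reflection positivity. (For a different route to long-range order, in the hard-core model, see Hadas and Peled~\cite{HP}.) Once $S\cap T$ is thin everywhere, a first moment argument gives the exact constant.

Section~\ref{sec:reduce} deduces Theorem~\ref{thm:main}. Sections~\ref{sec:small}--\ref{sec:global} prove Lemma~\ref{lem:global}, Section~\ref{sec:every} proves Lemma~\ref{lem:every}, and Sections~\ref{sec:thin} and~\ref{sec:use} prove Theorem~\ref{thm:tech}.

\subsection{Terminology}

Logarithms are natural. Error terms never depend on the central layer or the state, and \emph{most} means all but an $o(1)$ proportion. Members of $X$ are \emph{present}, and a set of $L_{j+h}$ has \emph{height} $h$ above $L_j$. The \emph{dual} of $(D,S)$ is $(\P(n)\setminus S,\P(n)\setminus D)$ in the reversed order. It has the same value, and passing to it exchanges low and high. See~\cite{JLR} for the standard probabilistic inequalities that we use.

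We need some facts about the equations $s=e^{-\lambda t}$, $t=e^{-\lambda s}$ with $s\le t$. There is one solution $(x_0,x_0)$ on the diagonal. Any other has $\lambda t=\theta/(1-e^{-\theta})$ and $\lambda s=\theta/(e^\theta-1)$ for some $\theta>0$. Along this curve $\lambda^2st<1$, and $\lambda$ increases from $e$ to $\infty$. So $x=y$ and $\alpha\le1$ if $\lambda\le e$, while for $\lambda>e$ the only other solution is $(x,y)$, and $\alpha\beta<1$. Also $\lambda=\beta e^\alpha$ and $\beta e^{-\beta}=\alpha e^{-\alpha}$. It follows that
\begin{equation}\label{eq:alpha}
\alpha-2(r+1)\log2\quad\text{has the same sign as}\quad\lambda-\lambda_r.
\end{equation}
If $\lambda>\lambda_r$, then $\alpha>\log16$ and $\beta<1/4$, so
\begin{equation}\label{eq:sub}
\beta(1+\alpha)=\alpha(1+\alpha)e^{-\alpha}e^\beta<0.66\,e^{1/4}<1.
\end{equation}

For $|j-n/2|\le n^{2/3}$, a set of $L_j$ has $(1+o(1))d_h$ subsets, and as many supersets, $h$ layers away. Two such sets share $O(d_h/n)$ of them. Hence the bounded neighbourhoods in $G_j$ of one or two sets of a layer converge to independent copies of $\T$, and their sizes have bounded second moments. We call this \emph{local convergence}. By Cauchy--Schwarz, only $o(m)$ vertices of a central $G_j$ lie within bounded distance of any $o(m)$ vertices. Similarly, any $o(m)$ vertices of a gate meet $o(mK_h)$ of its edges.

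McDiarmid's inequality gives the following. We use it to turn expectations of local counts into estimates for all central layers at once.

\begin{proposition}\label{prop:conc}
Attach an independent random variable to each set of $\P(n)$, and let $Z$ change by at most $e^{\sqrt n}$ when one of them changes. Then $|Z-\E Z|\le2^ne^{-\sqrt n}$ with probability at least $1-2\exp(-2^ne^{-4\sqrt n})$.
\end{proposition}

\begin{proposition}\label{prop:net}
For central $j$ there is a permutation-invariant family of at most $\exp(2^ne^{-n^{0.7}})$ functions on $L_j$ with the following property. If $h\ge1$ and $\phi:L_{j+h}\to[0,1]$, then the function that averages $\phi$ over supersets is within $o(1)$ in mean square of a member of the family.
\end{proposition}
\begin{proof}
It suffices to take $h=1$. The walk on $L_j$ that goes up one step and down one step has eigenvalues $\frac{(j+1-i)(n-j-i)}{(j+1)(n-j)}$, with multiplicities $\binom ni-\binom n{i-1}$ (see~\cite{GM}). Those with $i\ge n/2-n^{0.9}$ are $o(1)$. The other eigenspaces have total dimension at most $2^ne^{-2n^{0.8}}$. Take a $1/n$-net of the unit ball of their span, and close it under permutations.
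\end{proof}

A \emph{pattern} is a family $\{u:g(u)\ge t\}$ with $g$ as in Proposition~\ref{prop:net}. There are so few patterns that Proposition~\ref{prop:conc} applies simultaneously to all local counts depending on a bounded number of them. For $\sigma\subseteq L_j$, let $\iota_i(\sigma)$ be the probability that $\sigma$ contains exactly one of a uniformly random pair $u,u'$ with $|u\setminus u'|=i$. The triangle inequality gives $\iota_{i+i'}\le\iota_i+\iota_{i'}$, and $\iota_1\le2\iota_h$ for fixed $h\geq1$.

\begin{proposition}\label{prop:iso}
Let $r\ge1$ and let $j$ be central. With probability $1-e^{-\omega(n)}$, a given $v\in L_{j+r+1}$ has at least $\frac12e^{-\lambda}d_{r+1}$ subsets in $L_j$ isolated from above.
\end{proposition}
\begin{proof}
Each such subset $u$ has $(1+o(1))d_r$ supersets $z\in L_{j+r}$ with $z\cap v=u$, and these are disjoint for different $u$. Since $d_{r+1}=\Omega(n^2)$, the Chernoff bound shows that a proportion at least $\frac34e^{-\lambda}$ of the $u$ have none of them present. Every other $z\in L_{j+r}$ contains an $O(1/n)$ proportion of the $u$, and the expected sum of these proportions over present $z$ is $O(1/n)$. This sum exceeds $\frac14e^{-\lambda}$ with probability $e^{-\Omega(n\log n)}$.
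\end{proof}

\section{Theorem~\ref{thm:tech} implies Theorem~\ref{thm:main}}\label{sec:reduce}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a) we may pass to a subsequence on which~\eqref{eq:regime} holds with some $s\le r$ in place of $r$. If $s<r$, then Theorem~\ref{thm:tech}(a) bounds the span by $s+3\le r+2$. If $s=r$, then $\lambda>\lambda_r$ and Theorem~\ref{thm:tech}(b) applies.

For (b) we have $0<\lambda<\lambda_r$. Fix a central $a$ and $v\in L_{a+r+1}$. Let $I_0=\emptyset$. Let $I_{t+1}$ consist of those $u\in L_a$ that have a superset $z\in X_{a+r}$ such that
\begin{itemize}
\item $z\not\subseteq v$, and $z$ has no present subset strictly between $L_a$ and $L_{a+r}$;
\item every subset of $z$ in $L_a$ other than $u$ is absent or in $I_t$.
\end{itemize}
For a large constant $t$ and a small constant $\eta$, call $v$ \emph{useful} if:
\begin{itemize}
\item[(i)] $v$ is present, and has no present subset in $L_{a+1}\cup\dots\cup L_{a+r}$;
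\item[(ii)] every subset of $v$ in $L_a$ is absent or in $I_t$;
\item[(iii)] every set of $L_{a-1}$ within Hamming distance $10rt$ of $v$ has more than $\eta n$ supersets in $X_{a+r}$ that are isolated from below and not contained in $v$.
\end{itemize}
Event (i) has probability $\Omega(p)$. Event (iii) has probability $1-o(1)$, by the dual of Proposition~\ref{prop:iso} and the Chernoff bound. By local convergence, a given subset violates (ii) with probability at most $p(y_t+o(1))$, where $y_t\to y$ as $t\to\infty$. All these events are increasing in the presence of $v$ and of the sets of $L_{a+r}$ not below $v$, and decreasing in the presence of all other sets. By Harris's inequality, $v$ is useful with probability at least
\[ \exp\left(-\frac{\lambda y_t+o(1)}{2(r+1)}\,n\right). \]
By~\eqref{eq:alpha} this is at least $(2-\ep)^{-n}$ for some $\ep>0$ when $t$ is large. There are $2^n/n^{O(1)}$ choices of $v$ for which the events are independent. So w.h.p.\ there is a useful $v$ for every central $a$.

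Let $A$ be a maximum antichain, and take $a$ from Theorem~\ref{thm:tech}(a). Then $A$ lies between $L_{a-1}$ and $L_{a+r+1}$. Suppose that it misses $L_{a+r+1}$, and let $v$ be useful. To each present $u\in I_t$ assign a set $z$ witnessing its first entry into some $I_s$. Different $u$ get different $z$, since the other present subsets of $z$ entered strictly earlier.

Let $U\subseteq X_a$ be the least family containing the subsets in $X_a$ of $v$ and of the sets assigned to members of $U$. Let $Z$ be the family of these assigned sets. By (iii) and Theorem~\ref{thm:tech}(a), no member of $A\cap L_{a-1}$ lies below a member of $Z\cup\{v\}$. Hence $(A\setminus U)\cup Z\cup\{v\}$ is an antichain in $X$. It is larger than $A$, because the set assigned to a member of $U\cap A$ is not in $A$. This contradiction shows that $A$ meets $L_{a+r+1}$. Dually, $A$ meets $L_{a-1}$.
\end{proof}

\section{When the loss is small}\label{sec:small}

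The \emph{deficit} of a vertex in a fractional matching is $1$ minus the total weight at it. A \emph{local rule} assigns a fractional matching to every graph, with the weight of an edge depending only on a bounded neighbourhood of it. The next proof uses the monomer--dimer recursion and follows ideas from~\cite{BLS,ZM}.

\begin{lemma}\label{lem:rule}
There is a sequence of local rules along which, on $\T$, the expected deficit of the root tends to $\delta$, and the weights of the core edges at the root stay bounded away from $0$ in probability.
\end{lemma}
\begin{proof}
For $\ep>0$, start from $q\equiv0$ on the directed edges and iterate
\[ q_{uv}=\Big(\ep+\sum_{z\sim u,\ z\ne v}q_{zu}\Big)^{-1}. \]
The even iterates increase to a limit $q^-$, and the odd ones decrease to $q^+\ge q^-$. With $\Sigma_u^\pm=\sum_{z\sim u}q^\pm_{zu}$ we have
\[ \frac{q^-_{vu}}{\ep+\Sigma_u^-}=\frac{q^+_{uv}q^-_{vu}}{1+q^+_{uv}q^-_{vu}}=\frac{q^+_{uv}}{\ep+\Sigma^+_v}. \]
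Send this mass from $u$ to $v$. The root of $\T$ sends and receives equal amounts in expectation, which forces $q^-=q^+$. The displayed quantity $\omega_{uv}$ is therefore a fractional matching. It is a limit of local rules: stop the iteration late, and use the smaller of the two outer expressions.

Let $\ep\to0$ along a sequence on which $\T$, decorated with $(q,\omega)$, converges in law, allowing $q\in[0,\infty]$. In the limit, $q$ satisfies the recursion with $\ep=0$ and independent summands. So $s=\Pr(q=\infty)$ and $t=\Pr(q>0)$ satisfy $s=e^{-\lambda t}$ and $t=e^{-\lambda s}$.

Let $V_0$ be the set of vertices that receive only zeros, and $V_2$ the set of those that receive at least two infinite values. Vertices outside $V_0$ have deficit $0$. If $v\in V_2$ and $\omega_{uv}>0$, then $q_{uv}=\infty$ and $q_{vu}=0$, so $u\in V_0$. Conversely, every neighbour of a vertex of $V_0$ lies in $V_2$. The expected deficit is therefore
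\[ \Pr(V_0)-\Pr(V_2)=s+t+\lambda st-1=\Phi(s)-1,\quad\text{where }\Phi(s)=e^{-\lambda s}(1+\lambda s)+\exp(-\lambda e^{-\lambda s}). \]
By Theorem~\ref{thm:KS} it is at least $\delta=\Phi(x)-1$. If $\lambda>e$, then $\Phi'(s)$ has the sign of $\exp(-\lambda e^{-\lambda s})-s$, which is negative on $(x,x_0)$. Thus $\Phi(x_0)<\Phi(x)$, and in all cases $(s,t)=(x,y)$.

By induction, $q=\infty$ on free edges and $q=0$ on blocked edges. These already have probabilities $x$ and $1-y$. So $0<q<\infty$ on open edges, and $\omega>0$ on the core.
\end{proof}

\begin{lemma}\label{lem:small}
W.h.p.\ every state of loss at most $m/n$ satisfies the following for all central $j$.
\begin{itemize}
\item[(i)] Each gate at $j$ has $o(mK_h)$ split edges.
\item[(ii)] If $j\le n/2-2\sqrt n$, then most of $X_j$ is in $S$. If $j\ge n/2+2\sqrt n$, then most of $X_j$ is outside $D$.
\item[(iii)] If $S$ contains $o(m)$ lower vertices of a gate at $j$, then $|S\cap T|=o(m)$.
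\end{itemize}
\end{lemma}
\begin{proof}
We first bound the width from below. For $r\ge1$ and $j=\lfloor n/2\rfloor$, Theorem~\ref{thm:KS} and K\"onig's theorem give an independent set of size $(1+\delta-o(1))m$ in $G_j$. Add the $r-1$ intermediate layers of $X$, and delete the $o(m)$ sets comparable to a present set fewer than $r$ layers away. This gives
\begin{equation}\label{eq:lower}
w(X)\ge(r+\delta-o(1))m.
\end{equation}
For $r=0$ we have $\delta=1$, and a single layer gives the same bound.

Next apply a rule from Lemma~\ref{lem:rule} to every $G_j$ with $|j-n/2|\le n^{2/3}$. We argue for a fixed rule, and then move along the sequence of rules slowly enough that the errors remain $o(1)$. Let $\delta'$ be the expected deficit of the rule on $\T$. Let $\delta^-(z)$ and $\delta^+(z)$ be the deficits of $z\in X$ as a lower and as an upper vertex. In addition to the matching weights, give each comparable pair $u\in X_j$, $v\in X_{j+r+1}$ the weight
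\[ \omega_{uv}=\frac{\delta^-(u)\,\delta^+(v)}{\delta'K_{r+1}}. \]
Let $\out(z)$ and $\inn(z)$ be the total weights going up and down from $z$. By local convergence and Chebyshev's inequality, both differ from $\one_X(z)$ by $o(p)$ in mean. The layers near or beyond the ends of the range contain $O(2^ne^{-n^{1/3}})$ sets, and we ignore them.

\begin{claim}\label{cl:smooth}
Let $\xi$ be $\out-\inn$ or $\one_X-\out$, and let $\zeta=\xi-\E\xi$. W.h.p.\ $\sum_{z\in E}\zeta(z)=o(m)$ for all down-sets $E$.
\end{claim}
\begin{proof}
Let $P^\uparrow$ and $P^\downarrow$ average over the supersets and subsets $\ell$ layers away, where $\ell$ is a constant much larger than $r$ and the range of the rule. Each $\zeta(z)$ is polynomially bounded and is independent of all but polynomially many others, with exponents not depending on $\ell$. By Chebyshev's and Markov's inequalities, w.h.p.\ the adjoints of $P^\uparrow$ and $P^\downarrow$ map both $\zeta$ and $|\zeta|-\E|\zeta|$ to functions of $\ell_1$-norm $o(m)$. Since $P^\uparrow\one_E\le\one_E\le P^\downarrow\one_E$,
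\[ |\langle\zeta,\one_E\rangle|\le\langle|\zeta|,(P^\downarrow-P^\uparrow)\one_E\rangle+o(m)=\langle\E|\zeta|,(P^\downarrow-P^\uparrow)\one_E\rangle+o(m). \]
The differences between the densities of $E$ in $L_{j-\ell}$ and $L_{j+\ell}$ are nonnegative and sum to at most $2\ell$. So the last inner product is at most $2\ell N\cdot o(p)$.
\end{proof}

Let $\cut(D,S)$ be the total weight of the pairs $u\subset v$ with $u\in S$ and $v\notin D$. Counting the weight that leaves $D$ in two ways gives
\[ H(D,S)+\cut(D,S)=\sum_{z\in D}(\out-\inn)(z)+\sum_{z\in D\setminus S}(\one_X-\out)(z). \]
By Claim~\ref{cl:smooth} we may replace the summands by their means. The second sum is then $o(m)$, as $|D\setminus S|\le N$. Let $\mu_j$ be the density of $D$ in $L_j$, which is nonincreasing in $j$. The expected weight passing from layers at most $j$ to layers above $j$ is $(r(1-\delta)+(r+1)\delta+o(1))p|L_j|$. Summation by parts yields
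\[ H(D,S)+\cut(D,S)\le(r+\delta)\,p\sum_j(\mu_j-\mu_{j+1})|L_j|+o(m). \]
Comparing with~\eqref{eq:lower}, we get $\cut(D,S)=o(m)$. We also get $\mu_j=1-o(1)$ for $j\le n/2-\sqrt n$ and $\mu_j=o(1)$ for $j\ge n/2+\sqrt n$.

Every split edge is counted in the cut. Link edges have weight $1/(\delta'K_{r+1})$, and core edges are covered by Lemma~\ref{lem:rule}. This proves (i). For (ii), w.h.p.\ every set in the relevant layers has at most $2K_{r+2}$ present subsets, and as many present supersets, $r+2$ layers away. A set outside $S$ has no proper superset in $D$, and a set in $D$ has all its subsets in $D$. Double counting now gives (ii).

Only the core needs an argument in (iii). Most members of $X_{j+r+1}$ contain $\Omega(K_{r+1})$ lower core vertices, so $|D\cap X_{j+r+1}|=o(m)$. As the cut is $o(m)$, all but $o(m)$ of the weight leaving $S\cap X_j$ goes to $D\cap X_{j+r}$. Hence some matching in $G_j$ joins all but $o(m)$ members of $S\cap X_j$ to members of $D$. By local convergence we may argue as if we were in $\T$ with every lower vertex of $S$ matched; this loses $o(m)$ vertices.

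First, a free edge leaving a lower vertex $u\in S$ is a matching edge. Otherwise the edge into $u$ from its partner $v$ is blocked. So some $u'\ne u$ sends $v$ an edge that became free earlier. Then $u'\in S$, and by induction $u'$ is also matched to $v$, which is impossible.

Now let $u\in S\cap T$ have partner $v$. The edge from $v$ to $u$ is not free, and by the last paragraph it is not blocked, so it is open. If a second open edge enters $u$, then $u$ is in the core. If not, then $v$ is determined by the graph alone, and we move to the first $u'\ne u$ that sends an open edge to $v$. Then $u'\in S$. Also $u'\in T$, since neither $u'$ nor $u$ sends a blocked edge to $v$. In $\T$, each step of this walk is the last with probability bounded away from $0$. So all but $o(m)$ members of $S\cap T$ are near a lower core vertex in $S$, and (iii) follows.
\end{proof}

\section{Local order}\label{sec:local}

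We now show that the colouring of a gate is locally constant in the geometry of $L_j$ itself. The proof is a sprinkling argument in the manner of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}.

\begin{lemma}\label{lem:local}
W.h.p., for every gate at a central $j$ and every state of loss at most $m/n$, there is a pattern $\sigma$ with $\iota_1(\sigma)=o(1)$ such that $S$ and $\sigma$ agree on all but $o(m)$ lower vertices of the gate.
\end{lemma}
\begin{proof}
We mark sets of $L_j\cup L_{j+h}$ independently at random. We then define some unmarked vertices of the gate, called \emph{anchors}, a family $Y$ of marked vertices of the gate, and families $\Omega'\subseteq\Omega$ of marked sets.

For the link, mark with probability $1-\tau$, where $\tau\to0$ slowly. All unmarked vertices of the link are anchors, and the marked ones form $Y$. Let $\Omega=\Omega'$ consist of the marked sets isolated in the appropriate direction.

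For the core, mark with probability $1/2$. An anchor is an unmarked vertex with two or more core edges to unmarked vertices. Consider the components of the subgraph of $G_j$ induced by the marked vertices. Let $Y$ be the union of those in which every vertex has exactly two unmarked neighbours, both of them anchors. Let $\Omega$ consist of the marked sets outside $X\setminus Y$ that have exactly two neighbours in $X\setminus Y$, both anchors. Let $\Omega'$ consist of the marked sets that have exactly two neighbours in $X$, both anchors.

\begin{claim}\label{cl:fresh}
The marks and $X\setminus Y$ determine the anchors and $\Omega$. Given them, $Y$ is a $p$-random subfamily of $\Omega$.
\end{claim}
\begin{proof}
This is clear for the link. For the core, suppose that we add or delete a family of marked vertices, each adjacent to exactly two anchors and otherwise only to members of the family. An anchor receives two open edges from unmarked vertices, and no $(R-1)$-free edge. By induction on $t\le R$, at step $t$ all edges meeting the family are open in both directions, and no other label is affected. So the anchors do not change. The outcomes with a given $X\setminus Y$ are therefore exactly the unions of $X\setminus Y$ with subfamilies of $\Omega$.
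\end{proof}

The marks and $X\setminus Y$ also determine a list of $2^{o(m)}$ colourings of the anchors. For the link we list all colourings. For the core, the proof of Claim~\ref{cl:fresh} shows that deleting $Y$ leaves a graph determined by $X\setminus Y$. In it most vertices have degree at least $2$ and a tree-like neighbourhood. Let $\ell\to\infty$ slowly, and take a maximal family of vertices, at pairwise distance more than $2\ell$, whose $\ell$-balls have at least $\ell$ vertices. It has $O(m/\ell)$ members. We list the colourings in which every vertex copies the nearest member. By Lemma~\ref{lem:small}(i), each state under consideration agrees with one of these on most anchors.

Extend each listed colouring to $f:\Omega\to\{0,1\}$ by taking the majority among adjacent anchors, with colour $1$ for membership. In the link, most members of $Y$ have $\Omega(\tau K_h)$ adjacent anchors. So in both cases, Lemma~\ref{lem:small}(i) shows that each state agrees on most of $Y$ with some listed $f$. For this $f$, the family $Y$ spans $o(mK_h)$ comparable pairs with different values of $f$.

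On the other hand, suppose that a listed $f$ separates $\ep Nd_h$ comparable pairs in $\Omega$. By Claim~\ref{cl:fresh} and Janson's inequality, at least $\ep mK_h/2$ of them lie in $Y$, except with probability $e^{-\Omega(\ep m)}$. A union bound over the list shows that our $f$ separates only $o(Nd_h)$ comparable pairs in $\Omega$.

Membership in $\Omega'$ is a local event, and its probability tends to some $\kappa>0$. By local convergence, most $u\in L_j$ have a proportion $\kappa+o(1)$ of their supersets at height $h$ in $\Omega'$. Let $g(u)$ be the average of $f\one_{\Omega'}/\kappa$ over these supersets. Then $g=f+o(1)$ on most of $\Omega\cap L_j$.

Approximate $g$ using Proposition~\ref{prop:net}. The family on which the approximation is far from $\{0,1\}$ is a Boolean combination of patterns, and it meets $\Omega'$ in $o(N)$ sets. By Proposition~\ref{prop:conc} it has size $o(N)$. So there is a pattern $\sigma$ with $g=\one_\sigma+o(1)$ on most of $L_j$.

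It follows that for most $v\in\Omega'\cap L_{j+h}$, the proportion of the subsets of $v$ in $L_j$ that belong to $\sigma$ is $f(v)+o(1)$. By Proposition~\ref{prop:conc} again, this proportion is within $o(1)$ of $\{0,1\}$ for most $v\in L_{j+h}$. Hence $\iota_h(\sigma)=o(1)$, and so $\iota_1(\sigma)=o(1)$.

Finally, $f=\one_\sigma$ on most of $\Omega\cap L_j$. The Chernoff bound and a union bound over all pairs $(f,\sigma)$ give the same on most of $Y\cap L_j$. For the link, this finishes the proof. In $\T$, every component of the core almost surely contains a lower vertex of $Y$, since a finite configuration producing one has a fixed positive probability at each generation. So most lower core vertices are joined to $Y\cap L_j$ by a short path in the core. Most such paths have no split edge. By Proposition~\ref{prop:conc} and $\iota_1(\sigma)=o(1)$, most also have $\one_\sigma$ constant on their lower vertices.
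\end{proof}

\section{Global order}\label{sec:global}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Fix a gate. The \emph{error} of a state from $\sigma\subseteq L_j$ is the number of lower vertices of the gate on which $S$ and $\sigma$ disagree. We first show that patterns can be permuted.

\begin{claim}\label{cl:move}
W.h.p.\ the following holds for every state, pattern $\sigma$ and permutation $\pi$ of $[n]$. There is a state whose loss, and whose error from $\pi\sigma$, exceed the loss of the given state and its error from $\sigma$ by at most $2^{n+1}e^{-\sqrt n}$.
\end{claim}
\begin{proof}
For integers $0\le\ell,\ell'\le2^n$, consider the minimum over all states of
\[ \max(\text{loss}-\ell,\ \text{error from }\sigma-\ell'). \]
Changing one set changes it by at most $n^{O(R)}$, and its mean is the same for $\sigma$ and $\pi\sigma$. Apply Proposition~\ref{prop:conc} for all $\sigma,\ell,\ell'$.
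\end{proof}

By \emph{the pattern of a state} we mean one given by Lemma~\ref{lem:local}.

\begin{claim}\label{cl:vote}
For every $\ep>0$ there is $k=k(\ep)$ such that w.h.p.\ the following holds. Suppose that $n^{-C_0}m\le\ell\le m/(2kn)$, and that the pattern $\sigma$ of a state of loss at most $\ell$ has $\iota_i(\sigma)\ge\ep$. Then some state of loss at most $2k\ell$ has a pattern with $\iota_i\ge\sqrt\ep/2$.
\end{claim}
\begin{proof}
Let $\rho$ be the density of $\sigma$, so that $\ep/2\le\rho\le1-\ep/2$. Take independent random permutations $\pi_1,\dots,\pi_k$, and let $\sigma^*$ consist of the sets lying in at least $\rho k$ of the $\pi_s\sigma$. Fix $u,u'$ with $|u\setminus u'|=i$. The pairs $(\one_{\pi_s\sigma}(u),\one_{\pi_s\sigma}(u'))$ are independent and identically distributed, with correlation $1-\iota_i(\sigma)/(2\rho(1-\rho))\le1-2\ep$. Two centred Gaussians with correlation $\gamma$ have opposite signs with probability $\arccos(\gamma)/\pi$, and $\arccos(1-2\ep)\ge2\sqrt\ep$. So for large $k$ the central limit theorem gives $\E\iota_i(\sigma^*)\ge0.6\sqrt\ep$. Fix permutations achieving this.

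By Claim~\ref{cl:move} there are states $(D_s,S_s)$ of loss at most $2\ell$ and error $o(m)$ from $\pi_s\sigma$. Let $D^t$ and $S^t$ consist of the sets lying in at least $t$ of the $D_s$ and of the $S_s$. Each $(D^t,S^t)$ is a state, and
\[ \sum_{t=1}^kH(D^t,S^t)=\sum_{s=1}^kH(D_s,S_s). \]
As losses are nonnegative, each of these states has loss at most $2k\ell$. For $t=\lceil\rho k\rceil$ the error from $\sigma^*$ is $o(m)$. By Proposition~\ref{prop:conc}, the pattern of this state differs from $\sigma^*$ in $o(N)$ sets.
\end{proof}

Fix $\ep>0$. Suppose that a state of loss at most $n^{-C_0}m$ gives each colour to at least a proportion $\ep$ of the lower vertices. Its pattern separates two independent random sets with probability at least $\ep/2$, so $\iota_i\ge\ep/2$ for some $i\le n$. After $O_\ep(1)$ applications of Claim~\ref{cl:vote} we have $\iota_i\ge1/10$.

If $i>1$ and $\iota_i\ge1/10$, then $\iota_{i'}\ge1/20$ for some $i'\in\{\lfloor i/2\rfloor,\lceil i/2\rceil\}$. One application of Claim~\ref{cl:vote} then restores $\iota_{i'}\ge\sqrt{1/20}/2>1/10$. After at most $\lceil\log_2n\rceil$ such rounds we reach a pattern with $\iota_1\ge1/10$. With $C_0=\log_2(2k(1/20))+2$, all losses along the way are $o(m/n)$. This contradicts Lemma~\ref{lem:local}.

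So most lower vertices have the same colour. Parts (i) and (iii) of Lemma~\ref{lem:small} now show that the state is high or low.
\end{proof}

\section{Order everywhere}\label{sec:every}

We use the reverse hypercontractive inequality, in the case that bounds a geometric mean.

\begin{theorem}[Mossel, Oleszkiewicz and Sen~\cite{MOS}]\label{thm:MOS}
Let $B$ be an event in a finite product probability space. Obtain $X'$ from a random point $X$ by resampling each coordinate independently with probability $\tau$. Then $\E\log\Pr(X'\in B\mid X)\ge\tau^{-1}\log\Pr(B)$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:every}]
Let $\tau=n^{-C_0-2r-4}$, choose an integer $C$ with $n^{-C}\le\tau^2n^{-5}$, and put $k=\lceil n^{2-C}|L_j|\rceil$. Let $B$ be the event that some optimal state has $|S\cap T|\le\ep_0m$ and $\nu(S\cap T)>\ep p$. Suppose that $\Pr(B)>e^{-n^2}$. By the Chernoff bound there are permuted copies $\nu_1,\dots,\nu_k$ of $\nu$ whose average is at most $2/|L_j|$ everywhere. Let $B_1,\dots,B_k$ be the corresponding events.

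Let $J=\P(n)_\tau$ be independent of $X$. Given $X$, the event that $X$ can be changed inside $J$ so as to lie in $B_i$ is increasing in $J$. Its probability is at least $\Pr(X'\in B_i\mid X)$. By Harris's inequality, Theorem~\ref{thm:MOS} and Markov's inequality, with probability at least $1/2$ over $X$ all $k$ of these events hold with conditional probability at least $\exp(-2kn^2/\tau)$. This exceeds $e^{-\tau2^n/3}\ge\Pr(|J|>2\tau2^n)$.

We may therefore fix an $X$ satisfying the conclusion of Lemma~\ref{lem:global} and the estimates of local convergence, a family $J$ with $|J|\le2\tau2^n$, and families $X^i\in B_i$ that agree with $X$ outside $J$. Since $m\ge2^nn^{-r-2}$, we have $4|J|\le n^{-C_0}m$ and $n^r|J|\le m/n$. By the second bound, and as $R$ grows slowly, there is a family $J'$ of size $o(m)$ outside which $T$ is the same for $X$ and for every $X^i$.

Let $\mathsf s_i=(D_i,S_i)$ be an optimal state for $X^i$ witnessing $B_i$, and let $\mathsf u_i=\mathsf s_1\cup\dots\cup\mathsf s_i$. Write $H_i$ for the value with respect to $X^i$, and put
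\[ H^*(D,S)=|(X\cup J)\cap D|-|(X\setminus J)\cap S|. \]
Each $H^*-H_i$ is increasing in the state. By modularity and the optimality of $\mathsf s_i$,
\[ H^*(\mathsf u_i)-H^*(\mathsf u_{i-1})\ge H_i(\mathsf u_i)-H_i(\mathsf u_{i-1})=H_i(\mathsf s_i)-H_i(\mathsf s_i\cap\mathsf u_{i-1})\ge0. \]
Both $H^*$ and $H_1$ are within $|J|$ of $H$. So every $\mathsf u_i$ has loss at most $4|J|$ for $X$, and is low or high.

Now $S_i$ contains at most $(\ep_0+o(1))m$ members of $T$. Hence $\mathsf u_1$ is not high, and if $\mathsf u_{i-1}$ is low then $\mathsf u_i$ is not high. So $\mathsf u_k=(D,S)$ is low. Averaging the conditions $B_i$ over $i$ gives
\[ \ep p<\frac{2}{|L_j|}\big(|S\cap T|+|J'|\big)=o(p), \]
a contradiction.
\end{proof}

\section{Thin families}\label{sec:thin}

Fix an integer $h_0\ge r+2$ with $d_{h_0}\ge2n^C$, and put $k=C+2$. For central $j$ and $1\le h\le h_0$, let $Q_h$ be the transition matrix on $L_j$ that moves to a random superset at height $h$ and then to a random subset of it. It is symmetric and positive semidefinite. Its entry $Q_h(u,u')$ is $O(n^{-h-i})$ if $|u\setminus u'|=i\le h$, and is $0$ otherwise. The entries of $Q_h^k$ are $O(n^{-k})$, so Lemma~\ref{lem:every} applies to its rows. Call $U\subseteq X_j$ \emph{$\ep$-thin} if $Q_h^k\one_U\le\ep p$ everywhere for all $h\le h_0$.

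The next lemma passes from this large scale to the smallest one. Its proof uses a fingerprint, as in the method of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:thin}
Let $h\le h_0$ satisfy $K_h=\Omega(1)$. For every $\eta>0$ there is $\ep>0$ such that w.h.p., for all central $j$, every $\ep$-thin $U\subseteq X_j$ satisfies
\[ \sum_{u,u'\in U,\ u\ne u'}Q_h(u,u')\le\eta p|U|. \]
\end{lemma}
\begin{proof}
Write $Q=Q_h$. Its diagonal entries are $O(p)$, its other entries are $O(p/n)$, and the squares in a row sum to $O(d_h^{-2})$. By the Chernoff bound, w.h.p.\ $Q\one_X=O(p)$ everywhere.

Suppose that $U$ violates the lemma. By repeatedly deleting members and then passing to a component, we may assume that $U$ is nonempty and connected through positive entries of $Q$, and that $Q\one_{U\setminus\{u\}}(u)\ge\eta p/2$ for all $u\in U$. Then $s=|U|=\Omega(\eta n)$. For $\rho,t\in(0,1]$ we have $t^2\le\rho t+\rho^{2-k}t^k$. Hence
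\[ \|Q\one_U\|_2^2\le\rho\langle\one_U,Q\one_U\rangle+\rho^{2-k}\langle\one_U,Q^k\one_U\rangle\le(O(\rho)+\rho^{2-k}\ep)\,ps\le\ep'ps, \]
where $\ep'$ can be made as small as we like by choosing first $\rho$ and then $\ep$.

Let $Z=U_\tau$ with $\tau=n^{-1/2}$, and let $\Lambda=\{u\in L_j:Q\one_Z(u)\ge\tau\eta p/4\}$. Each $u\in U$ lies outside $\Lambda$ with probability $e^{-\Omega(\eta\sqrt n)}$. Also
\[ \E\|Q\one_Z\|_2^2\le\tau^2\ep'ps+O(\tau s/d_h^2)\le2\tau^2\ep'ps. \]
So we can choose $Z$ such that $Z'=Z\cup(U\setminus\Lambda)$ has at most $10\tau s$ members and $|\Lambda|\le\ep''s/p$, where $\ep''=200\ep'/\eta^2$.

The family $Z'$ dominates the connected family $U$, so it is connected by steps of bounded Hamming length. There are therefore at most $2^nn^{O(\tau s)}$ possibilities for $Z$, and $Z$ determines $\Lambda$. For each, the probability that $|X\cap\Lambda|\ge s/2$ is at most $(2e\ep'')^{s/2}$. If $\ep''$ is small enough, the union bound over $j$, $Z$ and $s=\Omega(\eta n)$ is $o(1)$.
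\end{proof}

\section{Using thinness}\label{sec:use}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Use the links for (a) and the cores for (b). By Lemmas~\ref{lem:global} and~\ref{lem:small}(ii), every optimal state is high at $a-1$ and low at $a$, for some $a$ with $|a-n/2|\le2\sqrt n+2$. By duality, it suffices to prove the assertions about $D$ for an optimal state that is low at a given central $j$, with $a=j$. The failure probabilities below are exponentially small, apart from those of the earlier lemmas, which already cover all $j$. Passing to a subsequence, we assume that $p\to0$ or $p=\Omega(1)$.

We first define a family $X'\subseteq X_j$. For the link, let $X'=T$. Given $X_{j+r}$ (or given nothing, if $r=0$), it is a $p$-random subfamily of the sets isolated from above.

For the core, the map $b\mapsto\lambda\exp(-\lambda e^{-b})$ fixes $\beta$ and has derivative $\alpha\beta<1$ there. By~\eqref{eq:alpha} and~\eqref{eq:sub} we can therefore choose $b$ slightly larger than $\beta$, and $\theta<1$, such that $\alpha'=\lambda e^{-b}$ satisfies
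\[ \lambda e^{-\alpha'}<b,\qquad\lambda e^{-\alpha'}(1+\alpha')<\theta,\qquad\alpha'>2(r+1)\log2. \]
Fix $b'$ with $\lambda e^{-\alpha'}<b'<b$. We generate $X_{j+r}$ from $X_j$ by the identification process of Darling and Norris~\cite{DN}, driven by coins as in Sellke's construction~\cite{Se}. Give each $u\in L_j$ its own sequence of $p$-coins. While some unchecked $z\in L_{j+r}$ contains exactly one unidentified $u\in X_j$, \emph{check} $z$ with the next coin of $u$. On success, $z$ is present and $u$ becomes \emph{identified}. At the end, decide the unchecked sets with new coins. Every vertex that receives a free edge gets identified, by induction. Let $X'$ consist of the members of $X_j$ whose first $\lfloor b/p\rfloor$ coins all fail. This is a random subfamily of $L_j$ of density $(e^{-b}+o(1))p$.

For $u\in L_j$ and $z\supset u$ at height $h$, let $s(u,z)$ count the $u'\in X'$ with $u\cup u'=z$. Most subsets $u'\in L_j$ of $z$ satisfy $u\cup u'=z$. For fixed $u$ and $h$, the numbers $s(u,z)$ are independent binomial variables (given $X_{j+r}$, for the link with $r\geq1$). By Proposition~\ref{prop:iso}, for $h>r$ their means are at least $4cK_h$, for some constant $c>0$. In that case call $z$ \emph{light for $u$} if $s(u,z)<2cK_h$.

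Let $\gamma>0$ be a small constant, chosen later. Call $u$ \emph{bad} if it has more than $\gamma/p$ light supersets at some height $h\in(r,h_0]$. For the core, also call $u$ bad if more than $b'/p$ of its supersets at height $r$ have $s(u,z)=0$, or more than $\theta/p$ have $s(u,z)\le1$.

\begin{claim}\label{cl:bad}
W.h.p.\ the following holds. If $p\to0$, every Hamming ball of radius $4h_0$ contains $O(1)$ bad sets. If $p=\Omega(1)$, every set at height $2\le h\le h_0$ contains $o(K_h)$ bad members of $X_j$, and so does every set at height $1$ that is not light for its present subsets.
\end{claim}
\begin{proof}
By the Chernoff bound, each condition at height $h$ holds with probability at most $e^{-c'd_h}$, where $c'=c'(\gamma)>0$. So only the conditions with $h=1$ ever hold.

Let $p\to0$, and fix a bounded number $\ell$ of sets $u$. For each of them discard $O(\ell)$ supersets $z$, and $O(\ell)$ subsets of each remaining $z$, so that the remaining variables are disjoint for different $u$. Discarding subsets only decreases $s(u,z)$, and $O(\ell)$ is negligible compared with $1/p$. So all $\ell$ sets are bad with probability at most $e^{-c'\ell d_1/2}$. For large $\ell$, a union bound over balls and $\ell$-tuples proves the first assertion.

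If $p=\Omega(1)$, then $r=0$, and a set at height $1$ has at most $2cK_1+1$ present subsets in $L_j$ with probability $e^{-\Omega(n)}$. In the same way, every ball contains $O(1)$ such sets. Every bad member of $X_j$ lies below one of them. Each has $O(n)$ subsets in $L_j$ and shares at most one with any other set at height $1$.
\end{proof}

Let $W$ consist of the sets that are not bad and that lie in $T$ (for the link) or are unidentified members of $X_j$ (for the core). Then $W\subseteq T$. Moreover, $W$ contains every member of $X'$ that is not bad. To see this for the core, consider the first such $u$ to be identified. Each $z$ that it checked had $s(u,z)=0$ or contained a bad set. So $u$ used at most $b'/p+O(1)<\lfloor b/p\rfloor$ coins, and all of these fail.

By the Chernoff bound and Claim~\ref{cl:bad}, every set at a height $h\in[r+2,h_0]$ has at least $cK_h$ subsets in $W$. Apply Lemma~\ref{lem:every} to the rows of the matrices $Q_h^k$, and to the uniform measures on the subsets in $L_j$ of sets at height $h_0$. We find that $S\cap W$ is $\ep$-thin, for any fixed $\ep$, and that $D$ has no member at height $h_0$ or above.

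\begin{claim}\label{cl:explore}
For every $\eta>0$, and with $\gamma$ small enough, w.h.p.\ every member of $D$ at a height above $r$ has fewer than $\eta n$ subsets in $W$.
\end{claim}
\begin{proof}
Let $U\subseteq S\cap X_j$. Remove from $D$ all proper supersets of members of $U$, and replace $S$ by the proper subsets of what remains. This removes $U$ from $S$, so by optimality we removed at least $|U|$ present sets from $D$. By Hall's theorem, the members of $S\cap X_j$ have distinct \emph{mates}: present proper supersets in $D$. All subsets of a mate in $L_j$ belong to $S$.

Condition on $X_j$, together with $X_{j+r}$ for the link, or with the sequences of coins for the core. This determines $W$. No set above $L_j$ that has been revealed to be present contains a member of $W$. So the mates of members of $W$ are among the unrevealed sets, which are present independently with probability $p$. For $u\in W$ we sort its unrevealed supersets $z$, of height at most $h_0$, into four types.
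\begin{itemize}
\item \emph{Cheap}: $z$ has height below $r$, or is light for $u$, or has height $r$ and contains a bad set. There are at most $(h_0\gamma+o(1))/p$ of these.
\item Otherwise, if $z$ has height $r$, it contains another member of $W$, since it was not checked. At most $\theta/p$ such $z$ contain exactly one other.
\item At most $(\lambda+1)/p$ sets of height $r$ contain two or more others.
\item Each remaining $z$ has height $h>r$ and contains at least $cK_h$ members of $W$. There are at most $2K_h/p$ of these at height $h$.
\end{itemize}
For the link the second and third types do not occur, and we put $\theta=0$.

Fix $U_0\subseteq W$ of size $\lceil\eta n\rceil$, and suppose that $U_0\subseteq S$. Declare $U_0$ \emph{discovered}, and process the discovered sets one at a time. Let $z$ be the mate of the current set $u$. If $z$ is cheap, record it and do nothing else. Otherwise, call $z$ \emph{closing} if it has height $r$ and contains a discovered set other than $u$, or has height $h>r$ and contains at least $cK_h/2$ discovered sets. In that case record only the word ``closing''. In all other cases record $z$, and discover all its subsets in $W$.

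The record determines the final discovered family $U$, which is $\ep$-thin. Let $t=|U|$. The sum in Lemma~\ref{lem:thin} is $(1+o(1))d_h^{-2}$ times the number of triples $(u,u',z)$ with distinct $u,u'\in U$ below a set $z$ of height $h$. So if $\ep$ is small in terms of $\gamma$, all closing mates lie in a family of size at most $\gamma^2t/p$ determined by $U$. Mates are distinct. Hence a record with $\ell$ closing steps and thin $U$ occurs with probability at most
\[ p^{t-\ell}\,\frac{(\gamma^2t)^\ell}{\ell!}\le p^{t-\ell}\gamma^\ell e^{\gamma t}. \]
Choose $F>0$ so small that $F^\eta<1/4$ and $\theta F+(\lambda+1)F^2<F$. For small $\gamma$ and large $n$,
\[ e^\gamma\Big(h_0\gamma+o(1)+\gamma+\theta F+(\lambda+1)F^2+\sum_{h=r+1}^{h_0}2K_hF^{cK_h/2}\Big)\le F. \]
The left side bounds the total weight of one step when each newly discovered set is charged a factor $F$. By induction on the number of steps, the records starting from $i$ unprocessed sets have total weight at most $F^i$. So the probability that some optimal state as above has $U_0\subseteq S$ is at most $F^{\eta n}<4^{-n}$. Take a union bound, with one choice of $U_0$ below each set that has at least $\eta n$ subsets in $W$.
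\end{proof}

We can now finish. Every set at height $r+2$ has at least $cK_{r+2}=\omega(n)$ subsets in $W$, so $D\cap L_{j+r+2}=\emptyset$. For the link with $r\ge1$ there are no bad sets and $W=T$. So Claim~\ref{cl:explore} completes the proof of (a).

For the core, a member of $D\cap L_{j+r+1}$ has at most $\eta n+O(1)$ subsets in $X'$, by Claims~\ref{cl:bad} and~\ref{cl:explore}. For a given set of $L_{j+r+1}$, this number is binomial with mean $(\alpha'+o(1))n/(2r+2)$. The probability that it is so small is at most
\[ \exp\left(-\frac{\alpha'n}{2(r+1)}+O\big(\eta\log(1/\eta)\big)n\right). \]
Since $\alpha'>2(r+1)\log2$, this is exponentially smaller than $2^{-n}$ when $\eta$ is small. So w.h.p.\ $D\cap L_{j+r+1}=\emptyset$, which proves (b).
\end{proof}

\end{document}
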